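\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dm}{\,d\mathfrak{m}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Standing waves of every frequency]{Standing waves of every positive frequency for a Gauged Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
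\keywords{Chern-Simons-Schr\"odinger system, nonradial solutions, vortices, Lyapunov-Schmidt reduction.}
\subjclass[2020]{35Q55, 35J20, 35B25.}

\begin{document}

\begin{abstract}
We study standing waves of the planar Chern-Simons-Schr\"odinger system with a focusing power $p\in(1,3)$. In this range, rotationally symmetric standing waves are known to disappear when the frequency is large. We prove that this threshold is due only to the symmetry: at every positive frequency there are infinitely many nonradial standing waves of finite energy. They are clusters of large concentric rings with different winding numbers, separated by vortices. As a consequence, the system with power $p>1$ has a standing wave of a given positive frequency if and only if $p\neq3$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a planar Nonlinear Schr\"odinger Equation coupled to a gauge field which is governed by the Chern-Simons term alone:
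\begin{equation}\label{css}
\begin{array}{l}
iD_0\phi+(D_1D_1+D_2D_2)\phi+|\phi|^{p-1}\phi=0,\\
\partial_0A_1-\partial_1A_0=\Im(\bar\phi D_2\phi),\\
\partial_0A_2-\partial_2A_0=-\Im(\bar\phi D_1\phi),\\
\partial_1A_2-\partial_2A_1=\frac12|\phi|^2.
\end{array}
\end{equation}
The unknowns are $\phi:\R\times\R^2\to\Cx$ and the real potentials $A_\mu$, and $D_\mu=\partial_\mu+iA_\mu$. The model is due to Jackiw and Pi \cite{JP}. For its Cauchy problem when $p=3$ we refer to \cite{BBS,LS}.

Setting $\phi=e^{i\omega t}u(x)$, with potentials independent of time, one gets
\begin{equation}\label{sw}
\begin{array}{l}
-(D_1D_1+D_2D_2)u+(\omega+A_0)u=|u|^{p-1}u,\\[2pt]
(\partial_2A_0,-\partial_1A_0)=\Im(\bar uDu),\qquad \curl A=\frac12|u|^2,
\end{array}
\end{equation}
where $A=(A_1,A_2)$ and $D=(D_1,D_2)$. A \emph{standing wave of frequency $\omega$} is a solution of \eqref{sw} with $0\neq u\in C^2\cap H^1(\R^2)$, $A_\mu\in C^1\cap L^\infty$, and $u,A_0\to0$ at infinity. The condition on $A_0$ is what gives a meaning to $\omega$. Indeed, the gauge transformations $\phi\to e^{i\chi}\phi$, $A_\mu\to A_\mu-\partial_\mu\chi$ preserve only the sum $\omega+A_0$.

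The existence theory has been developed mainly under the ansatz
\begin{equation}\label{ansatz}
u=v(r)e^{iN\theta},\qquad A=\frac{h(r)}{r}\,\mathbf e_\theta,\qquad A_0=A_0(r),
\end{equation}
in polar coordinates, with $v$ real and $N\in\Z$. It was started by Byeon, Huh and Seok \cite{BHS,BHS2}. For $p>3$ they found in \cite{BHS} a positive radial standing wave of every frequency $\omega>0$. The exponent $p=3$ is self-dual, and then the frequency must be zero. Static solutions are studied in \cite{AP,MP}.

For $p\in(1,3)$ the gauge field dominates the nonlinearity. Pomponio and Ruiz \cite{PR1} proved, for $N=0$, that the energy is bounded from below exactly when $\omega$ is at least an explicit value $\omega_0$. They found solutions for almost every $\omega\in(0,\omega_0)$ and for $\omega$ slightly above $\omega_0$. They also proved that there is \emph{no} solution when $\omega$ is large. Jiang, Pomponio and Ruiz \cite{JPR} obtained the same picture with a vortex at the origin. Minimization with prescribed charge $\int|u|^2$ has been carried out with and without symmetry \cite{BHS,GZ}, but the frequency is then a Lagrange multiplier and cannot be prescribed.

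Our first motivation is the basic question that these results leave open: for $p\in(1,3)$, which frequencies does the full system \eqref{sw} admit? To our knowledge, neither existence nor nonexistence was known for large $\omega$.

A second motivation is the paper \cite{PR2}. There, for $\omega<\omega_0$, Pomponio and Ruiz built radial solutions in large balls with the shape of a thin ring. The profile of the ring is the even positive solution $w_k\in H^1(\R)$ of
\begin{equation}\label{wk}
-w''+kw=w^p,
\end{equation}
for a suitable $k>0$. Such a ring lowers its energy by expanding, and it is stopped by the boundary. One may ask whether, in the whole plane, it can be stopped by other rings. We show that it can, and that this answers the first question.

\begin{theorem}\label{main}
Let $p\in(1,3)$ and $\omega>0$. There is a sequence of standing waves of frequency $\omega$ whose charges tend to infinity, and whose moduli decay exponentially and are not radially symmetric about any point.

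More precisely, there exist $n\in\N$, positive numbers $\kappa$, $k^0_j$, $\delta_j$ $(1\le j\le n)$, and a sequence of integers $q\to\infty$ with the following property. For $R=q/\kappa$ there is a standing wave $u$ such that, for some real function $\chi$,
\[
\Big\|e^{i\chi}u-\sum_{j=1}^n w_{k_j}(r-r_j)\,e^{iN_j\theta}\Big\|_{L^2(\R^2)}\to0 .
\]
Here $N_j=-R(\delta_j+\dots+\delta_n)\in\Z$, $k_j\to k_j^0$, $r_j/R\to1$, and
\[
r_j-r_{j+1}=\Big(\frac1{\sqrt{k_j}}+\frac1{\sqrt{k_{j+1}}}\Big)\frac{\log R}{p+1}+O(1).
\]
The modulus $|u|$ is invariant under the rotation of angle $2\pi/q$, and $u$ has winding number $N_j$ on a circle about the origin with radius in $[r_j,r_j+1]$.
\end{theorem}

Together with \cite{BHS} and the elementary Proposition \ref{nonex} below, this settles the existence question for positive frequencies.

\begin{corollary}\label{cor}
Let $p>1$ and $\omega>0$. A standing wave of frequency $\omega$ exists if and only if $p\ne3$. If $p<3$ and $\omega\ge1$ there are infinitely many, and none has the form \eqref{ansatz}, whatever $N\in\Z$ is.
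\end{corollary}

Let us describe the mechanism. Each ring has a tension, which is the derivative of its energy with respect to its radius. For large $\omega$ the outer ring has negative tension. However, the current that it carries changes the value of $\omega+A_0$ on its inner side. If the winding number may jump from each ring to the next, finitely many rings bring $\omega+A_0$ to a level where rings of positive tension exist. Enough of those cancel the total tension. Finally, two rings with different winding numbers attract each other through the term $|u|^{p+1}$. Since $p+1<4$, this attraction is stronger than their interaction through the nonradial part of the gauge field, and it holds the cluster together.

The proof is a Lyapunov-Schmidt reduction. Concentration on spheres goes back to \cite{AMN}, and clusters of layers were built in \cite{MNW,dPKW}. The use of a large order of symmetry as a perturbation parameter is taken from \cite{WY}. Our limit problem extends that of \cite{PR1,PR2}.

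As usual for concentration on curves \cite{MM}, the main obstacle is resonance. It appears here in two forms. First, a single ring may be degenerate at some tangential wave numbers, which we cannot compute. We avoid them by counting lattice points, using the fact that the total tension is a strictly concave function whose gradient gives the densities of vortices. Second, $\omega+A_0$ is negative between some rings, so that linear waves are trapped there. These are controlled by a scattering determinant, which selects the sequence of integers $q$.

Section 2 contains the variational setting without symmetry. In Section 3 we study the limit problem and choose the rings. The auxiliary equation is solved in Section 4, and the bifurcation equation in Section 5.

\section{Preliminaries}

We write $f(u)=|u|^{p-1}u$ and $\N=\{1,2,\dots\}$. The mean of $g$ in the variable $\theta$ is $\av{g}$, and $|g|_*=\av{|g|^2}^{1/2}$; both are functions of $r$. By $\partial_\theta^{-1}g$ we denote the primitive of $g-\av g$ with zero mean. The letters $C$, $c$, $\sigma$ stand for positive constants, independent of $R$, whose values may vary.

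It is convenient to use the gauge in which the angular component of $A$ is a radial function. For $u\in H^1(\R^2,\Cx)$ set
\[
A[u]=\beta\,\mathbf e_r+\frac hr\,\mathbf e_\theta,\qquad
h(r)=\frac12\int_0^r\av{|u|^2}\,s\,ds,\qquad
\beta=-\frac r2\,\partial_\theta^{-1}|u|^2,
\]
and
\[
I(u)=\frac12\int_{\R^2}\Big(|(\nabla+iA[u])u|^2+\omega|u|^2\Big)dx-\frac1{p+1}\int_{\R^2}|u|^{p+1}dx .
\]

\begin{proposition}\label{crit}
Let $\omega>0$. The functional $I$ is $C^2$ on $H^1(\R^2,\Cx)$. Each nonzero critical point is gauge equivalent to a standing wave of frequency $\omega$ with exponentially decaying modulus.
\end{proposition}

\begin{proof}
Since $r\av{|u|^2}\le C\|u\|_{H^1}^2$, the map $u\mapsto A[u]$ is quadratic and bounded from $H^1$ to $L^\infty$. Hence $I$ is $C^2$. Moreover $\curl A[u]=\frac12|u|^2$ away from the origin, and also across it because $A[u]$ is bounded.

Let $u$ be critical and $J=\Im(\bar uDu)$, so that $J\in L^t$ for $1\le t<2$. The variations $e^{i\chi}u$, $\chi\in C_c^\infty$, do not change $A[u]$, and they give $\operatorname{div}J=0$. By the Sobolev inequality, $J=(\partial_2A_0,-\partial_1A_0)$ with $A_0\in L^t$ for $2\le t<\infty$. The variation $\dot A$ of $A[u]$ in a direction $\vp$ contributes to $I'(u)\vp$ the term
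\[
\int J\cdot\dot A=\int A_0\curl\dot A=\int A_0\Re(\bar u\vp).
\]
Here we have approximated $A_0$ by test functions in the norm $\|\nabla\cdot\|_{L^1}+\|\cdot\|_{L^2}$. So \eqref{sw} holds weakly.

The Coulomb potential $\frac{x^\perp}{4\pi|x|^2}*|u|^2$ is bounded, and differs from $A[u]$ by the gradient of a Lipschitz function. In that gauge, elliptic regularity gives $u\in W^{2,t}$ and $A_0\in W^{1,t}$ for $2\le t<\infty$, and then $A_\mu\in C^1$, $u\in C^2$. In particular $u,A_0\to0$. By Kato's inequality $\Delta|u|\ge\frac\omega2|u|$ near infinity, which gives the decay.
\end{proof}

The next result is needed only for Corollary \ref{cor}. Its first part is classical \cite{JP}; see also \cite{Huh} for the Pohozaev identity. The second part is a version, uniform in $N$, of the nonexistence results of \cite{PR1,JPR}.

\begin{proposition}\label{nonex}
Let $u$ be a standing wave of frequency $\omega$. If $p=3$, then $\omega=0$. If $p\in(1,3)$ and \eqref{ansatz} holds, then $\omega<1$.
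\end{proposition}

\begin{proof}
By \eqref{sw}, the integrable matrix field
\[
2\Re(\overline{Du}\otimes Du)-\Big(|Du|^2+(\omega+A_0)|u|^2-\tfrac2{p+1}|u|^{p+1}\Big)\mathrm{Id}
\]
is divergence free, so its trace has zero integral. We combine this with the first equation of \eqref{sw} tested with $u$, and with the Bogomolny identity:
\begin{equation}\label{poho}
\frac{p-1}{p+1}\int|u|^{p+1}=\int|Du|^2=\int|(D_1-iD_2)u|^2+\frac12\int|u|^4 .
\end{equation}
For $p=3$ we get $D_1u=iD_2u$. Then $A_0=\frac12|u|^2$ and $-(D_1D_1+D_2D_2)u=\frac12|u|^2u$, whence $\omega=0$.

For $p<3$, \eqref{poho} gives $\int|u|^4<\int|u|^{p+1}$, so $\int|u|^{p+1}<\int|u|^2$ by H\"older's inequality. Under \eqref{ansatz}, put $\alpha=(N+h)/r$. Then $(A_0+\alpha^2)'=-2\alpha^2/r$, and hence $A_0+\alpha^2\ge0$. Testing the equation with $u$ gives $\omega\int|u|^2\le\int|u|^{p+1}$.
\end{proof}

From now on $p\in(1,3)$ and $\omega>0$ are fixed. We recall (see \cite{PR2}) that $w_k(t)=k^{\frac1{p-1}}w_1(\sqrt k\,t)$, with $w_1(t)=\big(\frac2{p+1}\cosh^2\frac{(p-1)t}2\big)^{\frac1{1-p}}$, and that
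\[
\mu(k):=\int_\R w_k^2=m\,k^{\frac{5-p}{2(p-1)}},\qquad \int_\R (w_k')^2=\frac{p-1}{p+3}\,k\mu(k),
\]
where $m=\mu(1)$. Because $p<3$, the quotient $\mu^2/k$ increases from $0$ to $\infty$.

\section{The limit problem}

Near a large ring we expect a solution to look like a solution of \eqref{sw} of the form $u=w(t)$, $A=(0,a(t))$, $\omega+A_0=v(t)$, where $t=x_1$ is the outward coordinate. The equations become
\[
-w''+(v+a^2)w=w^p,\qquad a'=\tfrac12w^2,\qquad v'=-aw^2 .
\]
Hence $v+a^2$ is a constant $k$. For $k>0$ and $b\in\R$, the \emph{layer} $(k,b)$ is the solution
\[
w=w_k,\qquad a(t)=b+\frac12\int_0^tw_k^2,\qquad v=k-a^2 .
\]
The limits of $a$ and $v$ at $\pm\infty$ are
\[
a^\pm=b\pm\frac\mu4,\qquad V^\pm=k-(a^\pm)^2 .
\]
The \emph{tension} of the layer is
\begin{equation}\label{tau}
\tau=\int_\R\big((w')^2-a^2w^2\big)=\mu\Big(\frac{p-1}{p+3}k-\frac{\mu^2}{48}-b^2\Big).
\end{equation}
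The limit problem of \cite{PR1,PR2} is the case $a^-=0$, $V^+=\omega$, and $\tau$ is then the value of their limit functional.

We call a layer \emph{admissible} if $\frac{\mu^2}{16}-b^2>\frac{p-1}{5-p}k$. Equivalently,
\begin{equation}\label{adm}
a^-<0<a^+,\qquad \frac1{a^+}+\frac1{|a^-|}<\mu'(k).
\end{equation}

\begin{lemma}\label{concave}
The map $(k,b)\mapsto(V^+,V^-)$ is an analytic diffeomorphism from the set of admissible layers onto an open set $\mathcal O\subset\R^2$. In these coordinates, with $\partial_\pm=\partial/\partial V^\pm$:
\begin{enumerate}
\item $\partial_+\tau=a^+$ and $\partial_-\tau=-a^-$;
\item the Hessian of $\tau$, that is, the form $\dot a^+\dot V^+-\dot a^-\dot V^-$ on tangent vectors, is negative definite;
\item if $\tau_{+-}=\partial_+\partial_-\tau$, the functions $\tau_{+-}$, $\partial_+\tau_{+-}$, $\partial_-\tau_{+-}$ are linearly independent on every nonempty open set.
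\end{enumerate}
\end{lemma}

\begin{proof}
A tangent vector satisfies $\dot a^+-\dot a^-=\mu'\dot k/2$ and $\dot V^\pm=\dot k-2a^\pm\dot a^\pm$. Therefore
\[
\dot a^+\dot V^+-\dot a^-\dot V^-=\frac2{\mu'}(\dot a^+-\dot a^-)^2-2a^+(\dot a^+)^2-2|a^-|(\dot a^-)^2 .
\]
This is negative definite by \eqref{adm} and the Cauchy-Schwarz inequality. In particular, the map is a local diffeomorphism.

Given $V^\pm$, the number $k$ is a zero of $\mu(k)/2-\sqrt{k-V^+}-\sqrt{k-V^-}$ at which the derivative is positive. After division by $\sqrt k$ this function is convex in $1/k$, so there is at most one such zero. Hence the map is injective.

Next, $\tau=\frac{p-1}{p+3}k\mu-\frac23\big((a^+)^3-(a^-)^3\big)$, and the derivative of the first term in $k$ is $\mu/2=a^+-a^-$. So $d\tau=a^+dV^+-a^-dV^-$. This proves (1) and (2).

For (3) we use the linear coordinates $X=\frac12(V^++V^-)=k-b^2-\mu^2/16$ and $Y=V^--V^+=b\mu$. Their Jacobian with respect to $(k,b)$ is $\mathcal J=\mu-\mu^2\mu'/8+2\mu'b^2$, and
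\[
\mathcal J\partial_X=\mu\,\partial_k-b\mu'\partial_b,\qquad
\mathcal J\partial_Y=2b\,\partial_k+(1-\mu\mu'/8)\,\partial_b .
\]
It follows that $\tau_{+-}=(\frac12\partial_X+\partial_Y)a^+=1/\mathcal J$. A linear relation would thus give one among $\mathcal J^2$, $\mathcal J\partial_X\mathcal J$ and $\mathcal J\partial_Y\mathcal J$, valid for all $k>0$, $b\in\R$ by analyticity. As polynomials in $b$, the first has degree $4$, the second is even of degree at most $2$, and the third is odd of degree at most $3$. As $k\to0$, the constant term of the second is asymptotic to $\mu\mu'$, and the coefficient of $b$ in the third is asymptotic to $6\mu'$. So neither vanishes identically, and (3) follows.
\end{proof}

We identify admissible layers with points of $\mathcal O$. The \emph{mirror image} $(k,-b)$ of a layer corresponds to $(V^-,V^+)$, and has the same tension.

\medskip

We turn to non-degeneracy. Consider a perturbation $\eta(t)\cos\xi y+i\zeta(t)\sin\xi y$ of a layer, where $y=x_2$ and $\xi>0$. As we shall see in Section 4, the second variation of the energy is a multiple of
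\begin{multline}\label{Q}
Q_\xi=\int_\R\Big[(\eta')^2+\Big(\zeta'-\frac{w^2}\xi\eta\Big)^2+(k+\xi^2-pw^{p-1})\eta^2\\
+(k+\xi^2-w^{p-1})\zeta^2+\Big(4a\xi+\frac{2ww'}\xi\Big)\eta\zeta\Big].
\end{multline}
With $\Pi=\zeta'-w^2\eta/\xi$, its Euler-Lagrange system is
\begin{equation}\label{lin}
\begin{aligned}
\eta''&=(k+\xi^2-pw^{p-1})\eta+2a\xi\zeta-\frac w\xi(w\Pi-w'\zeta),\\
\Pi'&=(k+\xi^2-w^{p-1})\zeta+2a\xi\eta+\frac{ww'}\xi\eta .
\end{aligned}
\end{equation}
At either end it converges exponentially to $(\eta\pm\zeta)''=(k+\xi^2\pm2a^\circ\xi)(\eta\pm\zeta)$, where $a^\circ$ is $a^+$ or $a^-$. We call $\xi>0$ a \emph{threshold} if one of these four coefficients vanishes. We call it a \emph{resonance} if it is a threshold, or if \eqref{lin} has a nonzero solution in $H^1(\R)^2$.

\begin{lemma}\label{res}
\begin{enumerate}
\item Every resonance satisfies $\xi^2\le\Xi$, where $\Xi=\sup_\R(4a^2+pw^{p-1})-k$.
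\item Let $z_0\in\mathcal O$ be a layer with $V^+\ne V^-$ and $V^\pm\neq0$. For $z$ near $z_0$, the resonances of $z$ are roots of a monic polynomial in $\xi$ whose complex coefficients are analytic in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Using \eqref{wk} and integrating by parts,
\[
Q_\xi=\int_\R\Big[(\eta')^2+\Big(\Pi-\frac{w'}w\zeta\Big)^2+(\xi\zeta+2a\eta)^2+(\xi^2+k-4a^2-pw^{p-1})\eta^2\Big].
\]
This is positive definite if $\xi^2>\Xi$. At a threshold, $k+\xi^2=2|a^\circ|\xi$. Then $\xi<2|a^\circ|$, and so $k+\xi^2<4(a^\circ)^2\le k+\Xi$.

(2) We construct an Evans function, and continue it slightly across the continuous spectrum as in \cite{GaZ}. The parameters $z$, $\xi$ are now complex, and close to $z_0$ and to some $\xi_0\ge0$. Fix $c_0>0$ with $4c_0<\min\{1,p-1\}\sqrt k$ at $z_0$.

We first remove the singularity at $\xi=0$. For a solution which is $O(e^{c_0t})$ at $+\infty$, put $B=-\int_t^\infty w\eta$ and $\tilde\zeta=\zeta-Bw/\xi$. Since $(w\Pi-w'\zeta)'=\xi^2w\zeta+2a\xi w\eta$, system \eqref{lin} is equivalent to
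\begin{equation}\label{lin2}
\begin{aligned}
\eta''&=(k+\xi^2-pw^{p-1})\eta+2a\xi\tilde\zeta+2aBw+w\int_t^\infty(\xi w\tilde\zeta+Bw^2+2aw\eta),\\
\tilde\zeta''&=(k+\xi^2-w^{p-1})\tilde\zeta+2a\xi\eta+\xi Bw .
\end{aligned}
\end{equation}
Let $\nu^\pm$ be a square root of $k+\xi^2\mp2a^\pm\xi$, with $\Re\nu^\pm>-c_0/2$. For $\psi=(\eta,\tilde\zeta)$, system \eqref{lin2} has the form $\psi''=\mathcal N^2\psi+\mathcal K\psi$. Here $\mathcal N$ is diagonal in the variables $\eta\pm\tilde\zeta$, with entries $(k+\xi^2+2a^+\xi)^{1/2}$ and $\nu^+$. The operator $\mathcal K$ is holomorphic in $(z,\xi)$, and $|\psi|\le e^{c_0t}$ implies $|\mathcal K\psi|\le Ce^{-2c_0t}$.

Call a solution \emph{outgoing} at $+\infty$ if $\psi=O(e^{c_0t})$ and $\psi'+\mathcal N\psi=O(e^{-2c_0t})$. This amounts to
\begin{equation}\label{out}
\psi'(t)+\mathcal N\psi(t)=-\int_t^\infty e^{\mathcal N(t-s)}\mathcal K\psi(s)\,ds .
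\end{equation}
Given $\psi(t_0)\in\Cx^2$ with $t_0$ large, \eqref{out} is solved by contraction in the norm $\sup_{t\ge t_0}e^{-c_0t}|\psi|$. So the outgoing solutions form a plane, with a local basis which is holomorphic in $(z,\xi,\nu^+)$. We continue this basis to $t=0$ by \eqref{lin2}, which is a system of ordinary differential equations once the two integrals are added as unknowns. The resulting vectors $(\eta,\zeta,\eta',\Pi)(0)$ have at most a simple pole at $\xi=0$.

We do the same at $-\infty$, with $\nu^-$. Let $E$ be $\xi^4$ times the determinant of the four vectors. It is holomorphic, and for $\xi\ne0$ it vanishes exactly when the two planes intersect nontrivially.

For real parameters we choose $\nu^\pm\in[0,\infty)\cup i(0,\infty)$. Then every $H^1$ solution is outgoing at both ends, because the two sides of \eqref{out} differ by a function $e^{\mathcal Nt}\psi_0$ which tends to zero. So $\nu^+\nu^-E$ vanishes at all resonances. For large real $\xi$ the outgoing solutions decay exponentially, and hence $E\neq0$ by (1).

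We have $(\nu^\pm)^2=V^\pm+(\xi-|a^\pm|)^2$. By the assumptions on $z_0$, these two polynomials have simple zeros, none in common, and they do not vanish at $\xi=0$. Thus $E$ is holomorphic in $(z,\xi)$ if $\xi_0$ is not a threshold. At a threshold it is holomorphic in $(z,\nu)$, where $\nu$ is the vanishing root, and $\xi$ is a holomorphic function of $(z,\nu)$.

By the identity theorem, the set of $\xi_0\ge0$ at which the germ of $E(z_0,\cdot)$ is zero is open and closed. It does not contain large $\xi_0$, so it is empty. The Weierstrass preparation theorem now gives the required polynomial near each $\xi_0$. At a threshold we apply it to $\nu E$, and take the product of $\xi-\xi(z,\nu_l)$ over the roots $\nu_l$. Finally we cover $[0,\sqrt\Xi+1]$ by finitely many such neighborhoods and multiply the polynomials.
\end{proof}

A \emph{chain} is a vector $V=(V_1,\dots,V_n)$ such that $(V_{j-1},V_j)\in\mathcal O$ for $1\le j\le n$, where $V_0=\omega$. Quantities attached to the layer $(V_{j-1},V_j)$ carry the index $j$; the first layer is the outermost one. Put
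\[
T_j=\tau_1+\dots+\tau_j,\qquad T=T_n .
\]
By Lemma \ref{concave}, the Hessian $T''$ is negative definite, and
\begin{equation}\label{delta}
\delta_j:=\frac{\partial T}{\partial V_j}=a_{j+1}^+-a_j^->0\qquad(a_{n+1}^+:=0).
\end{equation}
The jump $\delta_j$ of the tangential momentum will be produced by the jump of the winding number.

\begin{lemma}\label{chain}
There is a chain with $n\ge5$ such that
\begin{gather}
T=0,\qquad T_j<0\ \text{ for } j<n,\qquad V_n>0,\label{C1}\\
\frac{p-1}2<\sqrt{k_j/k_{j+1}}<\frac2{p-1}\quad\text{for } j<n,\label{C2}\\
\Xi_2<\delta_1^2.\label{C3}
\end{gather}
\end{lemma}

\begin{proof}
Define $k_*$ by $\mu(k_*)^2=48\frac{p-1}{p+3}k_*$. Since $p<3$, we have $\frac3{p+3}>\frac1{5-p}$, so $(k,0)$ is admissible for all $k\ge k_*$. In that range $k-\mu^2/16$ is decreasing, by \eqref{adm}. The layer $(k_*,0)$ has zero tension, and for it $V^\pm=V_*:=\frac{6-2p}{p+3}k_*>0$.

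Take $k$ large, and choose $b$ with $a^+=\sqrt{k-\omega}$. As $\mu^2/k\to\infty$, we have $b<0$ and $|a^+a^-|\ge\frac\mu4\sqrt{k-\omega}$, so this layer is admissible. It satisfies $V^+=\omega$. Join it to $(k_*,0)$ by first raising $b$ to $0$ and then lowering $k$. We get a path $(X(s),Y(s))$, $s\in[0,1]$, in $\mathcal O$. By \eqref{tau}, its tension is negative for $s<1$. Let $V_0,V_1,\dots$ be the list
\[
X(0),Y(0),\ X(0),Y(0),\ X(\tfrac1M),Y(\tfrac1M),\ X(\tfrac2M),Y(\tfrac2M),\ \dots,\ X(1),Y(1).
\]
For large $M$, each consecutive pair lies on the path or close to its mirror image. So we have a chain, and \eqref{C2} holds. All the tensions are nonpositive. Near $s=1$ this is because $X=Y\le V_*$ and $\tau$ increases in both variables. Elsewhere it follows by continuity.

Now append $M'$ copies of $V_*+s$, with $0\le s\le s_0$ and $s_0$ small. For $s>0$ the new layers have positive tension. We have $T<0$ for $s=0$, and $T>0$ for $s=s_0$ if $M'$ is large. An intermediate value of $s$ gives \eqref{C1}.

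The second layer is the mirror image of the first. Hence $\delta_1=2a_2^+$ and $|a_2(t)|\le a_2^+$. Where $pw^{p-1}\le k/2$, we get $4a_2^2+pw^{p-1}-k\le\delta_1^2-k/2$. Elsewhere $\sqrt k|t|\le C$, so that $|a_2(t)|\le a_2^+-c\mu$ and $4a_2^2+pw^{p-1}\le\delta_1^2-4c^2\mu^2+Ck$. The constants depend only on $p$. So \eqref{C3} holds if $k$ was chosen large.
\end{proof}

Our solutions will be periodic along the rings, with a basic wave number $\kappa$. The jumps between rings must then be multiples of $\kappa$, while the resonances must not.

\begin{proposition}\label{choice}
There exist a chain satisfying \eqref{C1}, \eqref{C2} and a number $\kappa>0$ such that no layer has a resonance in $\kappa\N$, and
\[
\delta_j/\kappa\in\N\ \text{ for }j<n,\qquad \delta_n/\kappa\in\mathbb Q\setminus\Z .
\]
\end{proposition}

\begin{proof}
Let $\Sigma$ be a small connected open piece of the hypersurface $\{T=0\}$ on which \eqref{C1}--\eqref{C3} hold. We shall shrink it several times. By \eqref{delta}, any $n-1$ of the variables $V_j$ are local coordinates on $\Sigma$. So we can assume $V_j\ne0$ and $V_j\ne V_{j-1}$ for all $j$, and Lemma \ref{res} applies.

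Where the number of distinct roots of a monic polynomial with analytic coefficients is maximal, those roots are locally analytic. Taking real parts, we can thus assume that the resonances of the $j$-th layer are among the values of finitely many real analytic functions $\xi(V_{j-1},V_j)$. We call these functions branches.

Since $T''$ is definite, we can also assume that $(V,\kappa)\mapsto y=\nabla T(V)/\kappa$ is a diffeomorphism from $\Sigma\times(0,\infty)$ onto an open cone $\mathcal C\subset\R^n$. Each branch defines an analytic function $g(y)=\xi/\kappa$ on $\mathcal C$, homogeneous of degree one. We look for lattice points where these functions avoid $\Z$.

\smallskip
\emph{Step 1: linear branches.} Suppose that $g(y)=\sum c_ly_l$ for a branch $\xi$ of the $j$-th layer. Then $\Psi=\sum c_l\partial_lT-\xi$ vanishes on $\Sigma$, and so $\nabla\Psi=\ell\,\nabla T$ on $\Sigma$ for some function $\ell$.

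Both $\Psi$ and $T$ are sums of functions of two consecutive variables. By the first component of this identity, $\ell$ depends only on $V_1,V_2$. By the last one, it depends only on $V_{n-1},V_n$. As $n\ge5$, $\ell$ is constant. Each function $\partial_l(\Psi-\ell T)$ involves at most three variables and vanishes on $\Sigma$, so it vanishes near $\Sigma$. Differentiating it in $V_{l-1}$, we get
\[
c_{l-1}\partial_+\tau_{+-}+c_l\,\partial_-\tau_{+-}=\ell\,\tau_{+-}\qquad(2\le l\le n,\ l\ne j)
\]
on an open set of layers. By Lemma \ref{concave}, $c_{l-1}=c_l=0$ for these $l$.

Only three cases remain: $g=0$; or $j=2$ and $g=c_1y_1$; or $j=n$ and $g=c_ny_n$. We discard the zero branches. In the second case we also discard the branch unless $0<c_1<1$, since by \eqref{C3} the resonances of the second layer lie in $(0,\delta_1)$.

\smallskip
\emph{Step 2: nonlinear branches.} Choose $v\in\Z^n$ and a closed ball $\mathcal B\subset\mathcal C$ such that $\partial_v^2g$ has no zeros in $\mathcal B$, for every nonlinear $g$. We claim that $g(y)\in\Z$ for only $o(L^n)$ points of $L\mathcal B\cap\Z^n$, as $L\to\infty$.

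This is Jarn\'ik's argument \cite{Jar}. The set $L\mathcal B\cap\Z^n$ splits into $O(L^{n-1})$ progressions of step $v$ and length $O(L)$. Along each one, $g$ is strictly convex or strictly concave, with bounded slope. The chords between successive points where $g\in\Z$ have distinct rational slopes, whose denominators divide the number of steps spanned. So at most $CM^2$ chords span $M$ steps or fewer, and at most $CL/M$ span more. The choice $M=L^{1/3}$ proves the claim.

\smallskip
\emph{Step 3: conclusion.} Let $M_0$ be a common denominator of the rational numbers among the $c_1\in(0,1)$ left in Step 1. The lattice points with $y_1\equiv1\pmod{M_0}$ have positive density, and those in $\mathcal C$ satisfy $c_1y_1\notin\Z$ for all these $c_1$, rational or not. By Step 2, one of them also satisfies $g(y)\notin\Z$ for all nonlinear branches. Finally we move $y_n$ slightly, to a rational non-integer such that $c_ny_n\notin\Z$ for the remaining branches.
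\end{proof}

\section{The auxiliary equation}

We fix the chain $V^0$ and the number $\kappa$ of Proposition \ref{choice}. From now on $\delta=\nabla T(V^0)$, and $k_j^0$ are the parameters of the layers of $V^0$. Let $q$ be a large multiple of the denominator of $\delta_n/\kappa$, and set
\[
R=q/\kappa,\qquad N_j=-R(\delta_j+\dots+\delta_n).
\]
The $N_j$ are distinct integers, congruent modulo $q$. We work in the real Hilbert space
\[
H_R=\Big\{u\in H^1(\R^2,\Cx):\ u=\sum_{N\in N_n+q\Z}u_N(r)e^{iN\theta},\ \ u_N\text{ real}\Big\}.
\]
It is the fixed space of the isometries $u\mapsto e^{-2\pi iN_n/q}u(r,\theta+2\pi/q)$ and $u\mapsto\bar u(r,-\theta)$, which preserve $I$. By symmetric criticality \cite{Pal}, it is enough to find critical points of $I_R=(2\pi R)^{-1}I|_{H_R}$.

All norms are now taken with respect to $d\mathfrak m=dx/(2\pi R)$. In particular $\|u\|^2=\int(|\nabla u|^2+|u|^2)\dm$.

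\begin{lemma}\label{unif}
For $u\in H_R$ we have
\begin{equation}\label{sup}
|u|_*^2\le C\min\{1,R/r\}\|u\|^2,\qquad \|A[u]\|_{L^\infty}\le C\|u\|^2,\qquad\|u\|_{L^4}\le C\|u\| .
\end{equation}
On bounded sets, $I_R''$ is bounded and H\"older continuous with exponent $\min\{1,p-1\}$, uniformly in $R$.
\end{lemma}

\begin{proof}
As $\delta_n/\kappa\notin\Z$, all the modes satisfy $|N|\ge cR$. Hence $\|Ru/r\|_{L^2}\le C\|u\|$. The first inequality follows from $|u|_*^2(s)\le2\int_{\{r>s\}}\frac Rr|u||u_r|\dm$. Moreover $h/r\le\frac12\int\frac Rr|u|^2\dm$. Since $|u|$ has period $2\pi/q$ in $\theta$, we have $|\beta|\le C\frac rq|u|_*^2$ and
\begin{equation}\label{circle}
\sup_\theta|u|^2\le|u|_*^2+C\frac rq\av{|u||\nabla u|}.
\end{equation}
Multiplying \eqref{circle} by $|u|_*^2$ and integrating, we get the $L^4$ bound. The last assertion follows from \eqref{sup} and H\"older's inequality, because $2<p+1<4$.
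\end{proof}

The attraction between two rings is described by the function
\[
G(X,Y)=\frac1{p+1}\Big(\av{|X+Ye^{i\theta}|^{p+1}}-X^{p+1}-Y^{p+1}\Big),\qquad X,Y\ge0 .
\]
It is symmetric, $C^2$ and homogeneous. It is positive for $X,Y>0$, since the mean is at least $(X^2+Y^2)^{\frac{p+1}2}$. The function $\av{|1+se^{i\theta}|^{p+1}}$ is smooth and even for $|s|<1$, and therefore
\begin{equation}\label{Gbound}
G+X|\partial_1G|+Y|\partial_2G|\le C\max\{X,Y\}^{p-1}\min\{X,Y\}^2 .
\end{equation}
Given a chain near $V^0$, take $X(t)=e^{\sqrt{k_j}\,t}$ and $Y(t)=e^{-\sqrt{k_{j+1}}\,t}$. By \eqref{C2}, the right hand side of \eqref{Gbound} is then $O(e^{-c|t|})$. So we can define
\begin{equation}\label{Gamma}
\Gamma_j=\int_\R\partial_1G(X,Y)X'\,dt=-\int_\R\partial_2G(X,Y)Y'\,dt .
\end{equation}
Euler's identity gives $(k_j^{-1/2}+k_{j+1}^{-1/2})\Gamma_j=(p+1)\int_\R G(X,Y)\,dt$. Hence $\Gamma_j>0$.

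\medskip

We now define the approximate solutions. For $\lambda$ near $1$, let $V(\lambda)$ be the chain near $V^0$ with $\nabla T(V(\lambda))=\delta/\lambda$. At $\lambda=1$, the derivative of $T(V(\lambda))$ is $-\delta\cdot(T'')^{-1}\delta>0$. Our parameter is a point
\[
\rho=(\rho_1,\dots,\rho_n)\in\mathcal B_R:=\{\rho\in\R^n:\ |\rho|\le(\log R)^{-2}\},
\]
and all the estimates below are uniform in $\rho$. We determine $\lambda$ by $T(V(\lambda))=\rho_n$, and we take $k_j$, $a_j$, $\tau_j$, $T_j$, $\Gamma_j$ from the chain $V(\lambda)$. Put
\begin{equation}\label{F}
F_j=\rho_j-T_j,\qquad F_0=0 .
\end{equation}
Then $F_n=0$, and $F_j\ge c$ for $0<j<n$ by \eqref{C1}.

Let $W_j(r)=w_{k_j}(r-r_j)$. The radii $r_1>\dots>r_n$ are fixed as follows: $r_n=\lambda R$, and $W_j$, $W_{j+1}$ cross at a point $\bar r_j\in(r_{j+1},r_j)$, at the height
\[
\e_j=\Big(\frac{F_j}{\lambda\Gamma_jR}\Big)^{\frac1{p+1}} .
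\]
We call $(r_{j+1},r_j)$ the $j$-th gap. For suitable constants $\ell_j$, its length is
\begin{equation}\label{gap}
r_j-r_{j+1}=d_j(R)+o(1),\qquad d_j(R)=\Big(\frac1{\sqrt{k_j^0}}+\frac1{\sqrt{k^0_{j+1}}}\Big)\frac{\log R}{p+1}+\ell_j .
\end{equation}

Set $\e=R^{-\frac1{p+1}}$, and let $\vartheta$ be the least of the numbers $(k_j^0/k^0_{j+1})^{\pm1/2}$. By \eqref{C2} we can fix $\gamma$ with
\[
\frac{p+1}2<\gamma<\gamma':=\min\{p,1+\vartheta\}.
\]
Thus $\e^{2\gamma}=O(R^{-1-\sigma})$. In the $j$-th gap, $W_j$ and $W_{j+1}$ are comparable to $\e X(r-\bar r_j)$ and $\e Y(r-\bar r_j)$. Checking at $r_{j+1}$, $\bar r_j$ and $r_j$, we find that in this gap
\begin{equation}\label{overlap}
W_jW_{j+1}+\max\{W_j,W_{j+1}\}^{p-1}\min\{W_j,W_{j+1}\}\le C\e^{\gamma'} .
\end{equation}

Take a smooth function $\chi_0$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We define
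\[
U_j=\chi_0(W_j/\e^\gamma)\,W_j,\qquad U=\sum_{j=1}^nU_j\,e^{iN_j\theta},\qquad Z_j=-U_j'\,e^{iN_j\theta}.
\]
The function $U$ is bounded in $H_R$, and supported in an annulus $\mathcal A$ of width $O(\log R)$. By \eqref{overlap}, only $U_j$ and $U_{j+1}$ are nonzero in the $j$-th gap. We have $|U_j'|+|U_j''|\le CW_j$. Moreover,
\begin{equation}\label{trunc}
-U_j''+k_jU_j-U_j^p=O(\e^\gamma)\quad\text{in }C^1,
\end{equation}
and the left hand side is supported in two intervals of bounded length, where $W_j\le2\e^\gamma$. The $Z_j$ are mutually orthogonal, with norms of order one. Let $P$ be the orthogonal projection onto $\{Z_1,\dots,Z_n\}^\perp$. In this section we solve the auxiliary equation $PI_R'(U+\vp)=0$ with $\vp\in PH_R$.

We split $I_R=I^0+I^1$, where $I^1$ collects the terms containing $\beta$:
\[
I^1(u)=\int\Big(\beta\jmath+\frac12\beta^2|u|^2\Big)\dm,\qquad\jmath=\Im(\bar uu_r).
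\]
By Fubini's theorem, $(I^0)'(u)=\mathcal Hu-f(u)$ in the pairing of $L^2(d\mathfrak m)$, where
\[
\mathcal H=-\partial_r^2-\frac1r\partial_r+\frac{(h-i\partial_\theta)^2}{r^2}+\cV,\qquad
\cV(r)=\omega+\int_r^\infty\sum_N\frac{N+h}{s}\,u_N^2\,ds .
\]
In what follows $h$, $\beta$, $\jmath$, $\cV$, $\mathcal H$ are those of $U$, and a dot denotes the derivative at $U$ in a direction $\vp$. Put $\alpha_j=(N_j+h)/r$ and $K_j=\cV+\alpha_j^2$. Then
\begin{align}
(I^0)'(U)&=\sum_j\Big(-U_j''-\frac{U_j'}r+K_jU_j\Big)e^{iN_j\theta}-f(U),\label{I0p}\\
(I^0)''(U)\vp&=\mathcal H\vp-f'(U)\vp+\sum_j(\dot\cV+2\alpha_j\dot\alpha)\,U_je^{iN_j\theta},\label{I0pp}
\end{align}
where
\begin{equation}\label{dots}
\dot\alpha=\frac1r\int_0^r\sum_lU_l\vp_{N_l}\,s\,ds,\qquad
\dot\cV=\int_r^\infty\sum_l\big(2\alpha_lU_l\vp_{N_l}+\dot\alpha U_l^2\big)ds .
\end{equation}

Since the $N_j$ are distinct, $\av{|U|^2}=\sum U_l^2$. By \eqref{delta} and the definition of $V(\lambda)$, we have $N_j/(\lambda R)=a_j^--\frac12\sum_{l>j}\mu(k_l)$. Also $\int_\R a_lw_{k_l}^2=V_l-V_{l-1}$. Consequently, in the part of $\mathcal A$ between the neighbors of the $j$-th ring,
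\begin{equation}\label{fields}
|\alpha_j-a_j(r-r_j)|+|K_j-k_j|\le C\Big(\frac{\log R}R+W_{j-1}^2+W_{j+1}^2\Big),
\end{equation}
with $W_0=W_{n+1}=0$. Beyond $\mathcal A$ we have $\cV=\omega$, and in the disc that it surrounds $\cV=V_n^0+o(1)$.

\begin{lemma}\label{error}
We have $\|I_R'(U)\|+\|I_R''(U)Z_j\|\le C\e^\gamma$ and $(I^1)'(U)Z_j=O(\e^{2\gamma})$. Moreover,
\begin{equation}\label{I1pp}
(I^1)''(U)[\vp,\vp]=\int\big(2\dot\beta\,\dot\jmath+\dot\beta^2|U|^2\big)\dm+O(\e^\gamma)\|\vp\|^2,
\end{equation}
where $\dot\beta=-r\,\partial_\theta^{-1}\Re(\bar U\vp)$ and $\dot\jmath=\Im(\bar\vp U_r+\bar U\vp_r)$.
\end{lemma}

\begin{proof}
Only products of two different rings contribute to $\beta$ and $\jmath$. So both are $O(\e^{\gamma'})$, by \eqref{overlap}. The same holds for $\dot\beta$ and $\dot\jmath$ when $\vp=Z_j$. Every term of $(I^1)'(U)$, and every term omitted in \eqref{I1pp}, has a factor $\beta$ or $\jmath$. Since $\e^{\gamma'}\log R=o(\e^\gamma)$, Lemma \ref{unif} gives all the claims concerning $I^1$.

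For $I^0$ we use the following inequality, valid for $z,z'\in\Cx$:
\[
|f(z+z')-f(z)-f(z')|+|z||f'(z+z')-f'(z)|\le C\max\{|z|,|z'|\}^{p-1}\min\{|z|,|z'|\}.
\]
Together with \eqref{overlap}, \eqref{trunc} and \eqref{fields}, it shows that \eqref{I0p} and $\mathcal HZ_j-f'(U)Z_j$ are $O(\e^\gamma)$ in $L^2$.

Finally, take $\vp=Z_j$ in \eqref{dots}. Since $\alpha_j'=\frac12\sum U_l^2-\alpha_j/r$, we find in $\mathcal A$ that $\dot\alpha=-\frac12U_j^2+O(1/R)$ and $\dot\cV=\alpha_jU_j^2+O(1/R)$. So the last term of \eqref{I0pp} is
\[
\sum_l\big((\alpha_j-\alpha_l)U_j^2+O(1/R)\big)U_le^{iN_l\theta},
\]
which is $O(\e^\gamma)$ in $L^2$ as well.
\end{proof}

Before inverting $I_R''(U)$ we must choose $q$. In this paragraph the layers are those of $V^0$. For $j<n$ and $\xi\in\kappa\Z$, let
\[
\Lambda_{j,\xi}=V^0_j+(a_j^-+\xi)^2=V_j^0+(a_{j+1}^++\xi-\delta_j)^2 .
\]
This is the limit potential of the mode $N_j+R\xi$ in the $j$-th gap. It is never zero, because $\Lambda_{j,0}=k_j^0$ and there are no thresholds in $\kappa\N$. If $\Lambda_{j,\xi}=-\nu^2$ with $\nu>0$, we call $(j,\xi)$ a \emph{channel}. There are finitely many channels. Each has two ends: the mode $\xi\ne0$ of the layer $j$ as $t\to-\infty$, and the mode $\xi-\delta_j\neq0$ of the layer $j+1$ as $t\to+\infty$.

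Suppose we are given a bounded complex solution of \eqref{lin} for each layer and each $\xi\in\kappa\N$. Its modes $\pm\xi$ are the functions $(\eta\pm\zeta)/2$. At the end of a channel, the corresponding mode is asymptotic to
\[
c^{\rm in}e^{-i\nu|t|}+c^{\rm out}e^{i\nu|t|}.
\]
In all other cases the modes decay exponentially; recall that $\omega>0$ and $V_n^0>0$. By \eqref{lin}, $\Im(\bar\eta\eta'+\bar\zeta\Pi)$ is constant. Summing over all ends we get $\sum\nu|c^{\rm in}|^2=\sum\nu|c^{\rm out}|^2$. So the vector $c^{\rm in}$ determines $c^{\rm out}$ linearly, and there is a fixed matrix $S$ such that always
\begin{equation}\label{S}
c^{\rm out}=S\,c^{\rm in}.
\end{equation}

Let $\Omega(R)$ be the matrix which exchanges the two ends of each channel $(j,\xi)$ and multiplies them by $e^{i\nu d_j(R)}$. As a function of $\log R$, the determinant of $1-\Omega(R)S$ equals $1$ plus a finite sum of imaginary exponentials with \emph{positive} frequencies. Its mean value is therefore $1$, and it is uniformly continuous. The spacing between our values of $\log R$ tends to zero. Hence there is a sequence of allowed integers $q\to\infty$ along which
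\begin{equation}\label{det}
|\det(1-\Omega(R)S)|\ge\tfrac12 .
\end{equation}
This determinant is an analogue of the secular determinant of a quantum graph \cite{KS}. From now on $q$ belongs to that sequence.

\begin{lemma}\label{inv}
For large $q$, all $\rho\in\mathcal B_R$ and all $\vp\in PH_R$,
\[
\|\vp\|\le(\log R)^3\,\|PI_R''(U)\vp\| .
\]
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence. We pass to subsequences freely. By Lemma \ref{error}, $\|I_R''(U)\vp\|\le2(\log R)^{-3}\|\vp\|$. We normalize so that $\sup_r|\vp|_*=1$.

\smallskip
\emph{Step 1: bounds.} Let $\Theta=\sum_je^{-c|r-r_j|}$ in $\mathcal A$, with $c$ small, and $\Theta=0$ elsewhere. By \eqref{I0pp} and \eqref{I1pp},
\begin{equation}\label{eqphi}
\mathcal H\vp=\mathcal M\vp+g,\qquad\|g\|\le3(\log R)^{-3}\|\vp\| ,
\end{equation}
in the dual of $H_R$, where $\mathcal M\vp$ collects the remaining explicit terms. In $\mathcal A$ the functions $\dot\alpha$, $\dot\cV$ are bounded, and $|\dot\beta|\le C\Theta|\vp|_*$. Therefore
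\begin{equation}\label{M}
|(\mathcal M\vp)\psi|\le C\int\Theta\big((1+|\vp_r|_*)|\psi|_*+|\vp|_*|\psi_r|_*\big)dr .
\end{equation}
Now $h/r$ and $\cV$ are bounded, and $\cV\ge c$ outside $\mathcal A$. Testing \eqref{eqphi} with $\vp$ gives $\|\vp\|^2\le C\log R$, and so $\|g\|\le C(\log R)^{-5/2}$. We then test with $\chi^2\vp$, for radial cut-off functions $\chi$ of bounded width. This shows that $\vp$ is bounded in $H^1(d\mathfrak m)$ on annuli of unit width meeting $\mathcal A$.

\smallskip
\emph{Step 2: limits at the rings.} In the variables $t=r-r_j$, $y=R\theta$, the function $e^{-iN_j\theta}\vp$ has period $2\pi/\kappa$ in $y$. It converges weakly in $H^1_{loc}$, and locally uniformly in $t$ with values in $L^2$, to a function
\[
\eta_{j,0}(t)+\sum_{\xi\in\kappa\N}\big(\eta_{j,\xi}(t)\cos\xi y+i\zeta_{j,\xi}(t)\sin\xi y\big)
\]
with bounded coefficients. By \eqref{fields}, $\mathcal H$ becomes $-\partial_t^2+(a-i\partial_y)^2+k-a^2$ in the limit. For a term with $\xi>0$, the limits of $\dot\beta$ and $\dot\jmath$ are $-\xi^{-1}w\eta\sin\xi y$ and $(w\zeta'-w'\zeta)\sin\xi y$. Inserting these in \eqref{I0pp} and \eqref{I1pp}, we see that different values of $\xi$ decouple, and we obtain the form $\frac12Q_\xi$ of \eqref{Q}. So $(\eta_{j,\xi},\zeta_{j,\xi})$ solves \eqref{lin}.

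\smallskip
\emph{Step 3: the modes $\xi=0$ vanish.} Let $\dot a$, $\dot v$ be the local limits of $\dot\alpha$, $\dot\cV$ at the $j$-th ring, and $\eta=\eta_{j,0}$. Then
\[
-\eta''+(k-pw^{p-1})\eta+(\dot v+2a\dot a)w=0,\qquad\dot a'=w\eta,\qquad\dot v'=-2aw\eta-\dot aw^2 .
\]
Hence $\dot k:=\dot v+2a\dot a$ is constant. As $\eta$ is bounded, $\eta=\dot k\,\partial_kw_k+c_jw'$. It follows that the limits $\dot a^\pm=\dot a(\pm\infty)$ and $\dot V^\pm=\dot v(\pm\infty)$ satisfy $\dot a^+-\dot a^-=\mu'\dot k/2$ and $\dot V^\pm=\dot k-2a^\pm\dot a^\pm$. They thus form a tangent vector to the set of layers.

In $\mathcal A$, the derivatives of $\dot\alpha$ and $\dot\cV$ are $O(\Theta+1/R)$. With \eqref{dots}, this gives
\[
\dot a_j^-=\dot a_{j+1}^+,\qquad\dot V_j^-=\dot V_{j+1}^+,\qquad\dot V_1^+=0,\qquad\dot a_n^-=0 .
\]
So $\sum_j(\dot a_j^+\dot V_j^+-\dot a_j^-\dot V_j^-)=0$. By Lemma \ref{concave}, all these tangent vectors vanish. Then $\eta_{j,0}=c_jw'$, and $c_j=0$ because $\vp\perp Z_j$.

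\smallskip
\emph{Step 4: the other modes vanish.} Let $(j,\xi)$ be a channel and $N=N_j+R\xi$. In the $j$-th gap,
\[
(N+h)^2/r^2+\cV=-\nu^2+O\big(\Theta+(\log R)^{-2}\big).
\]
The gap has length $O(\log R)$. By \eqref{eqphi}, \eqref{M} and Step 1, on the interval $[r_{j+1}+L,r_j-L]$ we therefore have
\[
\vp_N''+\nu^2\vp_N=g_0+g_1',\qquad\|g_0\|_{L^1(dr)}+\|g_1\|_{L^1(dr)}\le Ce^{-cL}+o(1).
\]
By variation of constants, $\vp_N$ is uniformly within $Ce^{-cL}+o(1)$ of a combination of $e^{\pm i\nu r}$ on that interval. We let $R\to\infty$ and then $L\to\infty$. By \eqref{gap}, the amplitudes of the limits of Step 2 satisfy $c^{\rm in}=\Omega c^{\rm out}$, where $\Omega=\lim\Omega(R)$.

By \eqref{S} and \eqref{det}, $c^{\rm in}=c^{\rm out}=0$. So every $(\eta_{j,\xi},\zeta_{j,\xi})$ decays exponentially. It vanishes, since $\xi$ is not a resonance. We also conclude that in each channel $\vp_N\to0$ uniformly in the gap.

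\smallskip
\emph{Step 5: conclusion.} We have shown that $|\vp|_*\to0$ at bounded distance from the rings. Let $\chi$ be a radial cut-off function which vanishes on $[r_n,r_1]$ and equals $1$ outside $[r_n-1,r_1+1]$. On its support $\cV\ge c-C\Theta$. Testing \eqref{eqphi} with $\chi^2\vp$ gives $\|\chi\vp\|\to0$. By \eqref{sup}, $|\chi\vp|_*\to0$ uniformly.

So $|\vp|_*$ attains the value $1$ in some gap, say the $j$-th, at a distance from the rings which tends to infinity. Translating to that point, we get as in Step 2 a nonzero limit whose modes are bounded solutions of $\psi''=\Lambda_{j,\xi}\psi$. Those with $\Lambda_{j,\xi}>0$ vanish, and so do the channels, by Step 4. This is a contradiction.
\end{proof}

\begin{proposition}\label{aux}
For large $q$ and every $\rho\in\mathcal B_R$ there is $\vp\in PH_R$, depending continuously on $\rho$, such that
\[
PI_R'(U+\vp)=0,\qquad\|\vp\|\le C\e^\gamma(\log R)^3 .
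\]
\end{proposition}

\begin{proof}
The operator $\mathcal L=PI_R''(U)$ is self-adjoint on $PH_R$. By Lemma \ref{inv} it is invertible, with $\|\mathcal L^{-1}\|\le(\log R)^3$. By Lemmas \ref{unif} and \ref{error}, the map $\vp\mapsto\vp-\mathcal L^{-1}PI_R'(U+\vp)$ is a contraction of the ball of radius $C\e^\gamma(\log R)^3$, uniformly in $\rho$. Its fixed point is continuous in $\rho$, because $U$ and $P$ are.
\end{proof}

\section{The bifurcation equation}

It remains to choose $\rho$ so that $I_R'(U+\vp)Z_j=0$ for all $j$. These equations say that the tension of each ring is balanced by the attraction of its neighbors.

\begin{lemma}\label{balance}
For $\vp$ as in Proposition \ref{aux},
\[
R\,I_R'(U+\vp)Z_j=\tau_j+F_j-F_{j-1}+O(R^{-\sigma}).
\]
\end{lemma}

\begin{proof}
We first show that $\vp$ can be neglected. By Lemma \ref{error}, $I_R''(U)[\vp,Z_j]=O(\e^\gamma\|\vp\|)=O(R^{-1-\sigma})$. The Taylor remainder is $O(\|\vp\|^2)$ by Lemma \ref{unif}, except for the local term when $p<2$. In that case we use
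\[
|f(U+\vp)-f(U)-f'(U)\vp|\le C\min\{|\vp|^p,|U|^{p-2}|\vp|^2\},\qquad|Z_j|\le C(|U|+\e).
\]
The contribution of that term is then at most $C\|\vp\|^2+C\e\|\vp\|^p\log R$. This is $O(R^{-1-\sigma})$, since $1+p\gamma>p+1$. By Lemma \ref{error}, we are left with $(I^0)'(U)Z_j$.

By \eqref{I0p} and \eqref{trunc}, $R\,(I^0)'(U)Z_j=(A)+(B)+O(R\e^{2\gamma})$, where
\begin{align*}
(A)&=\int_0^\infty\big((U_j')^2-r(K_j-k_j)U_jU_j'\big)dr,\\
(B)&=\int_0^\infty\big(\partial_1G(U_j,U_{j+1})+\partial_2G(U_{j-1},U_j)\big)U_j'\,r\,dr ,
\end{align*}
with $U_0=U_{n+1}=0$.

In $(A)$ we integrate by parts, and use the exact identity
\[
K_j'=-\frac{2\alpha_j^2}r+\sum_{l\ne j}(\alpha_j-\alpha_l)U_l^2 .
\]
By \eqref{overlap}, \eqref{fields} and \eqref{tau},
\[
(A)=\int_0^\infty\big((U_j')^2-\alpha_j^2U_j^2\big)dr+O(R^{-\sigma})=\tau_j+O(R^{-\sigma}).
\]

The first part of $(B)$ lives in the $j$-th gap, where we put $t=r-\bar r_j$. By \eqref{Gbound} and \eqref{C2}, its integrand is $O(e^{-c|t|})$. So we may restrict the integral to $|t|\le c'\log R$, with $c'$ small. There the truncation is inactive. Moreover $U_j$, $U_j'$, $U_{j+1}$ agree with $\e_jX$, $\e_jX'$, $\e_jY$ up to relative errors $O(\e^{(p-1)/2})$. By homogeneity and \eqref{Gamma}, this part equals
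\[
\lambda R\,\e_j^{p+1}\Gamma_j+O(R^{-\sigma})=F_j+O(R^{-\sigma}).
\]
In the same way, the second expression in \eqref{Gamma} shows that the other part equals $-F_{j-1}+O(R^{-\sigma})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define the continuous map $\Phi:\mathcal B_R\to\R^n$ by
\[
\Phi_j(\rho)=R\sum_{l\le j}I_R'(U+\vp)Z_l .
\]
By Lemma \ref{balance} and \eqref{F}, $\Phi(\rho)=\rho+O(R^{-\sigma})$. So $\rho\mapsto\rho-\Phi(\rho)$ maps $\mathcal B_R$ into itself, and by Brouwer's theorem $\Phi$ has a zero. For that $\rho$, the function $u=U+\vp$ is a critical point of $I_R$, and hence of $I$. Proposition \ref{crit} turns it into a standing wave. The change of gauge affects neither the modulus nor the winding numbers.

The stated $L^2$ convergence holds because $\sqrt R\,\e^\gamma(\log R)^3\to0$. In particular, the charge is $2\pi R\,(\sum_j\mu(k_j^0)+o(1))$. The distances between the rings are given by \eqref{gap}.

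By \eqref{circle}, every interval of radii of unit length in $\mathcal A$ contains a circle on which $|\vp|\le C\|\vp\|=o(\e)$. On such a circle with radius in $[r_j,r_j+1]$, the winding number of $u$ is $N_j$. On such a circle with radius in $[\bar r_1,\bar r_1+1]$, the oscillation of $|U|$ is $2\min\{U_1,U_2\}\ge c\e$. So $|u|$ is not radial about the origin. If it were radial about another point, its $q$-fold symmetry would make it radial about two distinct points. This is impossible for a nonzero function in $L^2$.
\end{proof}

\begin{remark}
Since $p\neq3$, a positive coefficient in front of the nonlinearity can be removed by the scaling $u\mapsto su(s\,\cdot)$, which only rescales the frequency. So Theorem \ref{main} holds at every positive frequency however weak the focusing term is. The stability of these solutions is not addressed here.
\end{remark}

\begin{thebibliography}{99}

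\bibitem{AMN} A. Ambrosetti, A. Malchiodi, W.-M. Ni, \emph{Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres}, I, Comm. Math. Phys. 235 (2003), 427--466; II, Indiana Univ. Math. J. 53 (2004), 297--329.

\bibitem{AP} A. Azzollini, A. Pomponio, \emph{Positive energy static solutions for the Chern-Simons-Schr\"odinger system under a large-distance fall-off requirement on the gauge potentials}, arXiv:1911.01969.

\bibitem{BBS} L. Berg\'e, A. de Bouard, J.-C. Saut, \emph{Blowing up time-dependent solutions of the planar, Chern-Simons gauged nonlinear Schr\"odinger equation}, Nonlinearity 8 (1995), 235--253.

\bibitem{BHS} J. Byeon, H. Huh, J. Seok, \emph{Standing waves of nonlinear Schr\"odinger equations with the gauge field}, J. Funct. Anal. 263 (2012), 1575--1608.

\bibitem{BHS2} J. Byeon, H. Huh, J. Seok, \emph{On standing waves with a vortex point of order $N$ for the nonlinear Chern-Simons-Schr\"odinger equations}, J. Differential Equations 261 (2016), 1285--1316.

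\bibitem{dPKW} M. del Pino, M. Kowalczyk, J. Wei, \emph{The Toda system and clustering interfaces in the Allen-Cahn equation}, Arch. Ration. Mech. Anal. 190 (2008), 141--187.

\bibitem{GaZ} R. Gardner, K. Zumbrun, \emph{The gap lemma and geometric criteria for instability of viscous shock profiles}, Comm. Pure Appl. Math. 51 (1998), 797--855.

\bibitem{GZ} T. Gou, Z. Zhang, \emph{Normalized solutions to the Chern-Simons-Schr\"odinger system}, arXiv:1903.07306.

\bibitem{Huh} H. Huh, \emph{Nonexistence results of semilinear elliptic equations coupled with the Chern-Simons gauge field}, Abstr. Appl. Anal. (2013), Art. ID 467985.

\bibitem{JP} R. Jackiw, S.-Y. Pi, \emph{Classical and quantal nonrelativistic Chern-Simons theory}, Phys. Rev. D 42 (1990), 3500--3513.

\bibitem{Jar} V. Jarn\'ik, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. 24 (1926), 500--518.

\bibitem{JPR} Y. Jiang, A. Pomponio, D. Ruiz, \emph{Standing waves for a gauged nonlinear Schr\"odinger equation with a vortex point}, Commun. Contemp. Math. 18 (2016); arXiv:1502.05867.

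\bibitem{KS} T. Kottos, U. Smilansky, \emph{Periodic orbit theory and spectral statistics for quantum graphs}, Ann. Physics 274 (1999), 76--124.

\bibitem{LS} B. Liu, P. Smith, \emph{Global wellposedness of the equivariant Chern-Simons-Schr\"odinger equation}, Rev. Mat. Iberoam. 32 (2016), 751--794.

\bibitem{MM} A. Malchiodi, M. Montenegro, \emph{Boundary concentration phenomena for a singularly perturbed elliptic problem}, Comm. Pure Appl. Math. 55 (2002), 1507--1568.

\bibitem{MNW} A. Malchiodi, W.-M. Ni, J. Wei, \emph{Multiple clustered layer solutions for semilinear Neumann problems on a ball}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 143--163.

\bibitem{MP} A. J. Marinho, K. Perera, \emph{On the zero mass Chern-Simons-Schr\"odinger equation}, arXiv:2612.18748.

\bibitem{Pal} R. Palais, \emph{The principle of symmetric criticality}, Comm. Math. Phys. 69 (1979), 19--30.

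\bibitem{PR1} A. Pomponio, D. Ruiz, \emph{A variational analysis of a gauged nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. 17 (2015), 1463--1486; arXiv:1306.2051.

\bibitem{PR2} A. Pomponio, D. Ruiz, \emph{Boundary concentration of a gauged nonlinear Schr\"odinger equation on large balls}, Calc. Var. Partial Differential Equations 53 (2015), 289--316; arXiv:1307.8015.

\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^N$}, Calc. Var. Partial Differential Equations 37 (2010), 423--439.

\end{thebibliography}

\end{document}
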